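\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemm}[definition]{Lemma}
\newtheorem{theo}[definition]{Theorem}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{remark}[definition]{Remark}
\newenvironment{rema}{\begin{remark}\rm}{\end{remark}}
\newenvironment{conj}{\begin{conjecture}\rm}{\end{conjecture}}
\newenvironment{proo}{{\flushleft\it Proof.}}{\hfill$\square$\vspace{2mm}}

\newcommand{\Xt}{\widetilde{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\scal}[1]{\langle #1\rangle}
\def\a{\alpha}
\def\e{\varepsilon}

\begin{document}

\title{Rational curves and the LMP-conjecture in type $E$}
\author{Claude}
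\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using two explicit families of rational curves, we show that the conjecture of Lakshmibai, Mehta and Parameswaran on the Frobenius splitting of the blow-up of the diagonal is false for the complete flag varieties of types $E_6$, $E_7$ and $E_8$, in every positive characteristic. We also prove the conjecture in type $G_2$ for all odd primes.
\end{abstract}

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $V=G/P$ be a flag variety over $k$. Write $\Delta$ for the diagonal of $X=V\times V$, $\Xt$ for the blow-up of $X$ along $\Delta$ and $E$ for the exceptional divisor. J.~Wahl \cite{wahl} asked whether the Gaussian map
$$H^0(X,\mathcal{I}_\Delta\otimes \cL_1\boxtimes \cL_2)\to H^0(V,\Omega^1_V\otimes \cL_1\otimes \cL_2)$$
is onto for all ample $\cL_1$ and $\cL_2$, and S.~Kumar \cite{kumar} showed that it is in characteristic $0$. To reach positive characteristic, V.~Lakshmibai, V.B.~Mehta and A.J.~Parameswaran \cite{LMP} proposed a stronger statement, the \emph{LMP-conjecture}.

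\begin{conj}~

For every flag variety $V$, some Frobenius splitting of $\Xt$ is compatible with $E$.
\end{conj}

By \cite{LMP}, this amounts to asking for a splitting of $X$ which vanishes along $\Delta$ with multiplicity $(p-1)\dim V$, and it passes from $G/B$ to every $G/P$. Grassmannians and minuscule varieties were treated in \cite{MP}, \cite{LRS} and \cite{BL}, and N.~Perrin \cite{perrin} gave a uniform proof for cominuscule varieties and $p\neq2$. For complete flag varieties the conjecture was proved in type $A$ by N.~Lauritzen and J.F.~Thomsen \cite{LT}, in type $C$ by Thomsen \cite{T}, and in type $G_2$ for $p\geq11$ by C.~Hague \cite{H2}.

Our main result is that these theorems do not extend to all flag varieties. The conjecture already fails in rank $6$, for every $p$, and by a margin which grows linearly with $p$. Simple roots are numbered as in Bourbaki.

\begin{theo}~
\label{theo-main}

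Let $V$ be the complete flag variety of type $E_6$, $E_7$ or $E_8$, or let $V=G/P$ where $G$ has type $E_6$ and $P$ is the minimal parabolic subgroup attached to $\a_3$ or to $\a_5$. Let $p$ be any prime. Then every Frobenius splitting of $X$ vanishes along $\Delta$ with multiplicity at most
$$(p-1)\left(\dim V-\tfrac18\right).$$
In particular no Frobenius splitting of $\Xt$ is compatible with $E$.
\end{theo}

In the positive direction we lower Hague's bound in type $G_2$. Note that \cite{H2} also reports an unpublished construction of Thomsen in this type.

\begin{theo}~
\label{theo-g2}

If $G$ has type $G_2$ and $p\neq2$, then the LMP-conjecture holds for every $G/P$.
\end{theo}

Among the exceptional groups this leaves type $F_4$, and type $G_2$ in characteristic $2$, which we have not been able to decide. The orthogonal groups are not considered here. Theorem \ref{theo-main} does not contradict Wahl's conjecture, for which the splitting is only a sufficient condition.

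The proof of Theorem \ref{theo-main} starts from the remark, found in \cite{LMP} and \cite{H2}, that one may replace the diagonal of $X$ by a point of $V$. A splitting is then a polynomial on the big cell. We bound its multiplicity in the classical way, by restricting it to curves, and our curves pass twice through the base point. A first family sweeps out an explicit hypersurface and forces a high power of its equation to divide a leading coefficient of the splitting (Section \ref{sect-first}). A second family is covering and bounds the multiplicity of the quotient (Section \ref{sect-second}). Both are constructed by linear algebra, independently of $p$.

\section{Reduction to one point}

Set $m=p-1$. We recall from \cite[Section 1.3]{BK} that the Frobenius splittings of a smooth projective variety $V$ of dimension $n$ are certain sections $s$ of $\omega_V^{-m}$. In local coordinates at a point write $s=\varphi\,(dx_1\wedge\dots\wedge dx_n)^{-m}$ and let $\tau(s)$ be the coefficient of $(x_1\cdots x_n)^m$ in $\varphi$. The linear form $\tau$ depends neither on the point nor on the coordinates, and $s$ is a nonzero multiple of a splitting if and only if $\tau(s)\neq0$. In that case we call $s$ a \emph{splitting section}. The corresponding form for a product is $\tau\otimes\tau$.

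For a flag variety $V$ with base point $o$, let $\mu(V)$ be the largest multiplicity at $o$ of a splitting section, and put
$$\delta(V)=m\dim V-\mu(V).$$

\begin{prop}~
\label{prop-red}

(i) A splitting of $X$ has multiplicity at most $m\dim V-\delta(V)$ along $\Delta$.

(ii) If $P\subset Q$ are parabolic subgroups, then $\delta(G/P)\geq\delta(Q/P)$ and $\delta(G/P)\geq\delta(G/Q)$.
\end{prop}

\begin{proo}
(i) If $(\tau\otimes\tau)(\sigma)\neq0$ then $(\mathrm{id}\otimes\tau)(\sigma)\neq0$. So $\sigma$ restricts to a splitting section of $\{v\}\times V$ for some $v$. The multiplicity of this restriction at $v$ is at least that of $\sigma$ along $\Delta$, and $V$ is homogeneous.

(ii) Over the big cell of $G/Q$, with coordinates $y$, the map $G/P\to G/Q$ is a product. Write a splitting section of $G/P$ as $s=\sum_\nu y^\nu s_\nu\,(dy)^{-m}$ with $s_\nu\in H^0(Q/P,\omega^{-m})$, and let $M$ be its multiplicity at $o$. Then $s_\nu$ has multiplicity at least $M-|\nu|$. Taking $\nu=(m,\dots,m)$ we get a splitting section of $Q/P$ of multiplicity at least $M-m\dim G/Q$, whence the first inequality. The splitting section of $G/Q$ induced by $s$ (see \cite[Lemma 1.1.8]{BK}) is $\sum_\nu y^\nu\tau(s_\nu)(dy)^{-m}$. If $\tau(s_\nu)\neq0$ then $M-|\nu|\leq m\dim Q/P$, whence the second one.
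\end{proo}

\section{Polynomials on the big cell}

From here to the end of Section \ref{sect-proof} the group $G$ is simply connected of type $E_6$. Fix $T\subset B\subset G$ and let $U$ be the unipotent radical of the opposite Borel subgroup, which we identify with the big cell of $G/B$. For a positive root $\a$ let $u_\a(t)$ parametrise the root subgroup $U_\a\subset U$ of $-\a$. Multiplying these subgroups in some order gives coordinates $x_\a$ on $U$. The torus grades $k[U]$ by the root lattice, with $x_\a$ of weight $\a$.

To a nonzero $\varphi\in k[U]$ we attach its order of vanishing $\ord\varphi$ at the identity and the integers
$$d_i(\varphi)=\deg_t\varphi\big(u\,u_{\a_i}(t)\big).$$
If $\varphi$ is homogeneous, we write $\sum_i\gamma_i(\varphi)\a_i$ for its weight. All these numbers are additive on products.

Let $D_i$ be the Schubert divisors which form the complement of the big cell. For general $u$ the curve $t\mapsto u\,u_{\a_i}(t)B$ meets $D_i$ transversally, at $t=\infty$, in a general point. So $d_i(\varphi)$ is the order of the pole of $\varphi$ along $D_i$. Thus, in the $U$-invariant trivialisation, the sections of the line bundle of weight $\sum_i\lambda_i\varpi_i$ are the polynomials with $d_i\leq\lambda_i$ for all $i$. The same holds for Levi subgroups.

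\begin{lemm}~
\label{lemm-top}

Let $H$ be a normal subgroup of $U$ which is a product of root subgroups, and let $U_\a$ be central modulo $H$. Let $\varphi$ be homogeneous of weight $\gamma$ and $H$-invariant, and let $\varphi'(u)t^r$ be the term of highest degree in $t$ of $\varphi(u\,u_\a(t))$. Then $\varphi'$ is $HU_\a$-invariant and homogeneous of weight $\gamma-r\a$. Moreover $\ord\varphi'\geq\ord\varphi-r$ and $d_i(\varphi')\leq d_i(\varphi)$ for all $i$.
\end{lemm}

\begin{proo}
The invariance and the weight are clear. The function $\varphi(u\,u_\a(t))$ vanishes to order at least $\ord\varphi$ at $(1,0)$, which bounds $\ord\varphi'$. The last assertion follows by taking the coefficient of $t^r$ in $\varphi(u\,u_{\a_i}(t')u_\a(t))=\varphi(u\,u_\a(t)u_{\a_i}(t'))$.
\end{proo}

Fix a node $j$. Let $L$ be the Levi subgroup whose simple roots are the $\a_i$ with $i\neq j$, and put $B_L=B\cap L$, $U_L=U\cap L$. Let $H_j$ be the product of the $U_\a$ such that $\a_j$ has coefficient at least $2$ in $\a$. Then $U/H_j=Z_j\rtimes U_L$, where $Z_j$ is the minuscule $L$-module of highest weight $-\a_j$. For $F=gB_L\in L/B_L$ let $Y(F)\subset Z_j$ be the translate by $g$ of the highest weight line. We denote the base point of $L/B_L$ by $o$ as well.

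Let $\varphi$ be homogeneous and $H_j$-invariant. We view it as a function of $(x,u)\in Z_j\times U_L$. For $i\neq j$, right multiplication by $u_{\a_i}(t)$ only changes $u$. Right multiplication by $u_{\a_j}(t)$ replaces $x$ by $x+ty$, where $y$ spans $Y(uB_L)$. Therefore:
\begin{itemize}
\item $\varphi(x,\cdot)$ is a section of the line bundle $\cL$ of weight $\sum_{i\neq j}d_i(\varphi)\varpi_i$ on $L/B_L$;
\item $\varphi$ is homogeneous of degree $\gamma_j(\varphi)$ in $x$, and each $\varphi(x,\cdot)$ vanishes at $o$ to order at least $\ord\varphi-\gamma_j(\varphi)$;
\item for all $F\in L/B_L$ and $y\in Y(F)$, the degree in $t$ of $\varphi(x+ty,F)$ is at most $d_j(\varphi)$.
\end{itemize}

\begin{lemm}~
\label{lemm-curve}

Let $F:\PP^1\to L/B_L$ be a morphism and let $t_1,t_2,w_1,\dots,w_q\in k$ be distinct, with $F(t_1)=F(t_2)=o$. Assume that $\varphi(y_1+\dots+y_q,F(\infty))\neq0$ for some $y_l\in Y(F(w_l))$. Then
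$$2\ord\varphi-\gamma_j(\varphi)\leq q\,d_j(\varphi)+\deg F^*\cL.$$
\end{lemm}

\begin{proo}
Put $x(t)=\sum_l y_l/(t-w_l)$ and consider the rational section $\varphi(x(t),F(t))$ of $F^*\cL$. Since $t\,x(t)$ takes the value $\sum_l y_l$ at $\infty$, this section is nonzero and vanishes at $\infty$ to order $\gamma_j(\varphi)$. At $t_1$ and at $t_2$ it vanishes to order at least $\ord\varphi-\gamma_j(\varphi)$. Its only possible poles are the $w_l$. Near $w_l$ we can write $x(t)=x_0(t)+y(t)/(t-w_l)$ with $x_0$ and $y$ regular and $y(t)\in Y(F(t))$. So the pole at $w_l$ has order at most $d_j(\varphi)$. Now count zeros and poles.
\end{proo}

We shall always have $d_5(\varphi)=0$. The component of the curve which belongs to the node $5$ then does not contribute to $\deg F^*\cL$. It is a section of a $\PP^1$-bundle over $\PP^1$, and can be chosen with prescribed values at any finite set of points.

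\section{A fixed divisor}
\label{sect-first}

In this section $j=2$, so that $H_2=U_\theta$ where $\theta$ is the highest root. The derived group of $L$ is $\SL(S)$, where $S$ has basis $e_1,\dots,e_6$, with simple roots $\a_1,\a_3,\a_4,\a_5,\a_6$ in this order. A point of $L/B_L$ is a flag $F_1\subset\dots\subset F_5$ in $S$, and $o$ is the standard flag $F^o$. We have $Z_2=\bigwedge^3S$ and $Y(F)=\bigwedge^3F_3$.

Let $\bar S=S/F_2^o$, which we identify with $\scal{e_3,\dots,e_6}$, and identify $\bigwedge^4\bar S$ with $k$. Write $x\in\bigwedge^3S$ as
$$x=e_1\wedge e_2\wedge x'+e_1\wedge\eta_1+e_2\wedge\eta_2+\bar x,\qquad x'\in\bar S,\quad \eta_i\in{\textstyle\bigwedge^2}\bar S,\quad\bar x\in{\textstyle\bigwedge^3}\bar S.$$
Let $\psi$ be the linear form $v\mapsto v\wedge\bar x$ on $\bar S$, and let $z_i=\iota_\psi\eta_i\in\ker\psi$ be the contraction of $\eta_i$ with $\psi$. For $u\in U_L$ let $v_i$ be the image of $ue_i$ in $\bar S$. We define a $U_\theta$-invariant polynomial on $U$ by
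$$f(x,u)=v_1\wedge v_2\wedge z_1\wedge z_2 .$$
A change of the complement of $F_2^o$ adds a contraction of $\bar x$ to $\eta_i$. Since $\iota_\psi\bar x=0$, this does not affect $z_i\in\bar S$.

\begin{lemm}~
\label{lemm-f}

(i) The polynomial $f$ is irreducible and homogeneous. It satisfies $\ord f=6$, $\gamma_2(f)=4$, $\gamma_4(f)=9$, $d_2(f)\geq1$ and $d_3(f)\geq1$.

(ii) Let $S_1$, $S_2$ and $F_3^o$ be pairwise transverse subspaces of dimension $3$, and let $p_1,p_2$ be the projections of $S=S_1\oplus S_2$. Let $x=y_1+y_2$ with $0\neq y_l\in\bigwedge^3S_l$. Then $f(x,u)=0$ if and only if $uF_2^o$ meets $\Pi=p_1(F_2^o)\oplus p_2(F_2^o)$ nontrivially.
\end{lemm}

\begin{proo}
(i) The polynomial $f$ has degree $4$ in $x$ and degree $2$ in the matrix entries of $u$ below the diagonal, and it is an eigenvector of the diagonal torus. So it is homogeneous, with $\ord f=6$ and $\gamma_2(f)=4$. Put $\kappa_3=0$ and $\kappa_4=\kappa_5=\kappa_6=1$. The coordinate of $x$ along $e_a\wedge e_b\wedge e_c$ has $\gamma_4$ equal to the number of indices $a,b,c$ which are at least $4$. Hence the coordinate of $z_i$ along $e_l$ has $\gamma_4=3+\kappa_l$, while that of $v_i$ has $\gamma_4=\kappa_l$. This gives $\gamma_4(f)=9$.

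If $z_1\wedge z_2\neq0$, then $f(x,\cdot)$ is a $2\times2$ determinant in independent linear forms, and is irreducible. So in any factorisation of $f$ one factor depends on $x$ only, and divides $z_1\wedge z_2$. But $z_1\wedge z_2$ vanishes in codimension $2$: the locus $\psi=0$ has codimension $4$, and for fixed $\psi\neq0$ the linear map $(\eta_1,\eta_2)\mapsto(z_1,z_2)$ is onto $(\ker\psi)^2$. Hence $f$ is irreducible.

Right multiplication by $u_{\a_3}(t)$ replaces $v_2$ by $v_2+tv_3$, so $d_3(f)\geq1$. Finally take $ue_1=e_1+e_4$, $ue_2=e_2+e_5$, $ue_3=e_3$, $y=ue_1\wedge ue_2\wedge ue_3$ and $x=e_2\wedge e_5\wedge e_6+e_3\wedge e_4\wedge e_6$. For $x+ty$ one finds $z_1=\pm te_3$ and $z_2=\pm e_6\pm te_5$. Thus $f(x+ty,u)=\pm t$ and $d_2(f)\geq1$.

(ii) Put $a_i=p_1(e_i)$ and $b_i=p_2(e_i)$ for $i\leq3$, and use the complement $\scal{a_1,a_2,a_3,b_3}$ of $F_2^o$. We have $y_1=c_1\,a_1\wedge a_2\wedge a_3$ and $y_2=c_2\,(e_1-a_1)\wedge(e_2-a_2)\wedge b_3$ with $c_1c_2\neq0$. Therefore
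$$\bar x=a_1\wedge a_2\wedge(c_1a_3+c_2b_3),\qquad\eta_1=-c_2\,a_2\wedge b_3,\qquad\eta_2=c_2\,a_1\wedge b_3.$$
The form $\psi$ kills $a_1$ and $a_2$ but not $b_3$. So $z_1$ and $z_2$ are nonzero multiples of $a_2$ and $a_1$. As $\Pi=\scal{e_1,e_2,a_1,a_2}$, the result follows.
\end{proo}

\begin{prop}~
\label{prop-first}

Let $\varphi\in k[U]$ be homogeneous and $U_\theta$-invariant, with $d_5(\varphi)=0$. If $f$ does not divide $\varphi$, then, writing $d_i=d_i(\varphi)$,
$$2\ord\varphi-\gamma_2(\varphi)\leq 3d_1+2d_2+5d_3+6d_4+3d_6.$$
\end{prop}

\begin{proo}
As $f$ is irreducible, $\varphi$ does not vanish at a general point $(x,F)$ of the hypersurface $f=0$. This hypersurface dominates $\bigwedge^3S$. A general $x$ is as in Lemma \ref{lemm-f}(ii), because the differential of $(y_1,y_2)\mapsto y_1+y_2$ has image $\bigwedge^2S_1\wedge S+\bigwedge^2S_2\wedge S=\bigwedge^3S$. By Lemma \ref{lemm-curve} with $q=2$, it is enough to find a curve with
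$$F(t_1)=F(t_2)=o,\qquad F_3(0)=S_1,\qquad F_3(1)=S_2,\qquad F(\infty)=F,$$
whose components $F_1$, $F_2$, $F_3$, $F_5$ have degrees $3$, $5$, $6$, $3$.

\emph{Coordinates.} Identify $S$ with $W\oplus W$, where $\dim W=3$, so that $F_3^o=W\oplus0$, $S_1=0\oplus W$ and $S_2$ is the diagonal. There are $e\in W$ and $\e,\e'\in W^*$, with $\e(e)=0$, such that
$$F_1^o=ke\oplus0,\qquad F_2^o=\ker\e\oplus0,\qquad F_5^o=W\oplus\ker\e'.$$
Then $\Pi=\ker\e\oplus\ker\e$. The flag $F$ is described by $N\in\mathrm{End}(W)$, $a\in W$ and $a^*,b^*\in W^*$ with $a^*(a)=0$. Namely $F_3$ is the image of $v\mapsto(Nv,v)$, the spaces $F_1$ and $F_2$ are the images of $ka$ and $\ker a^*$, and $F_5=\{(v,v')\mid b^*(v-Nv')=0\}$. By Lemma \ref{lemm-f}(ii) the equation $f=0$ means
\begin{equation}
\label{eq-pencil}
a^*\in\scal{\e,\e N}.
\end{equation}
So $N$, $a$ and $b^*$ are general, and they determine $a^*$ up to a scalar.

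\emph{Choice of $t_1$ and $t_2$.} We look for a polynomial $\chi$ of degree $2$ with
\begin{equation}
\label{eq-chi}
\chi(N)a\in\scal{e,Ne},\qquad b^*\chi(N)\in\scal{\e',\e'N}.
\end{equation}
Since $e$ is a cyclic vector of $N$, the plane $\scal{e,Ne}$ contains no nonzero $N$-stable subspace. Hence $a\mapsto\big(\chi\mapsto\chi(N)a\wedge e\wedge Ne\big)$ is an isomorphism from $W$ onto the dual of the space of polynomials of degree at most $2$. The same argument applies to $b^*$. Thus, for fixed $N$, the conditions (\ref{eq-chi}) define two general lines in the projective plane of such polynomials, and we let $\chi$ be their common point.

The roots $s_1,s_2$ of $\chi$ are distinct, different from $0$ and $1$, and are not eigenvalues of $N$. If we also fix $a$ and vary $b^*$, then $\chi$ moves on a general line. So its roots avoid any given finite set depending on $N$ and $a$. Put
$$t_1=1-s_2,\qquad t_2=1-s_1,\qquad\pi(t)=(t-t_1)(t-t_2),\qquad R(t)=t\big((t-1)N+s_1s_2\big).$$
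One checks that $R(0)=0$, $R(1)=\pi(1)$ and $R(t_i)=t_i(t_i-1)(N-s_i)$.

\emph{The curve.} Let $F_3(t)$ be the image of $v\mapsto(R(t)v,\pi(t)v)$. It equals $S_1$ at $0$, $S_2$ at $1$, $F_3^o$ at $t_1$ and $t_2$, and $F_3$ at $\infty$. As a bundle on $\PP^1$ it is $W\otimes\cO(-2)$, and $(v,v')\mapsto\pi(t)v-R(t)v'$ identifies $S/F_3(t)$ with $W\otimes\cO(2)$. Consider the following triples of points of $\PP(W)$ or $\PP(W^*)$:
$$\begin{array}{c|ccc}
 & t_1 & t_2 & \infty\\ \hline
a(t) & (N-s_1)^{-1}e & (N-s_2)^{-1}e & a\\
a^*(t) & \e(N-s_1) & \e(N-s_2) & a^*\\
b^*(t) & \e'(N-s_1)^{-1} & \e'(N-s_2)^{-1} & b^*
\end{array}$$
By (\ref{eq-pencil}) and (\ref{eq-chi}) the three points of each row are collinear, and they are distinct by the genericity just noted. So there are maps $a(t)$, $a^*(t)$ and $b^*(t)$ of degree $1$ with these values. The pairing of $a^*(t)$ with $a(t)$ is a section of $\cO(2)$ vanishing at $t_1$, $t_2$ and $\infty$, so it is zero.

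Let $F_1(t)\subset F_2(t)\subset F_3(t)$ correspond to $ka(t)\subset\ker a^*(t)\subset W$, and let $F_5(t)/F_3(t)$ correspond to $\ker b^*(t)$. The table says that this partial flag is the standard one at $t_1$ and $t_2$, and that of $F$ at $\infty$. The degrees of $F_1$, $F_2$, $F_3$, $F_5$ are $2+1$, $4+1$, $6$ and $2+1$, as required.
\end{proo}

\section{A covering family}
\label{sect-second}

We now take $j=4$. The derived group of $L$ is $\SL(C)\times\SL(A)\times\SL(A')$, where $\dim C=2$ and $\dim A=\dim A'=3$. A point of $L/B_L$ is given, up to scalars, by
$$F=(c;\,a,a^*;\,b,b^*)\in C\times A\times A^*\times A'\times A'^*,\qquad a^*(a)=b^*(b)=0.$$
These five components belong to the nodes $2$, $1$, $3$, $5$, $6$ respectively. We have $Z_4=C\otimes A^*\otimes A'$, and $Y(F)$ is spanned by $c\otimes a^*\otimes b$. Write $o=(c_0;a_0,a_0^*;b_0,b_0^*)$.

\begin{prop}~
\label{prop-second}

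Let $\varphi\in k[U]$ be nonzero and homogeneous, with $d_5(\varphi)=0$. Then, writing $d_i=d_i(\varphi)$,
$$2\ord\varphi-\gamma_4(\varphi)\leq 2d_1+3d_2+3d_3+3d_4+2d_6.$$
\end{prop}

\begin{proo}
Apply Lemma \ref{lemm-top} successively to the roots of $H_4$, by decreasing height. At each step the order drops by at most $r$ and $\gamma_4$ drops by at least $2r$. So the left hand side does not decrease and the right hand side does not increase. We may therefore assume that $\varphi$ is $H_4$-invariant.

A general pencil of $3\times3$ matrices is diagonalisable. Hence $\varphi(x,F)\neq0$ for
$$x=\sum_{l=1}^3c_l\otimes a_l^*\otimes b_l\qquad\text{and}\qquad F=(c;a,a^*;b,b^*)$$
when $F$ and the vectors $c_l$, $a_l^*$, $b_l$ are general. By Lemma \ref{lemm-curve} with $q=3$, it is enough to find a curve with value $o$ at $t_1$ and $t_2$ and value $F$ at $\infty$, such that $c(w_l)$, $a^*(w_l)$, $b(w_l)$ are proportional to $c_l$, $a_l^*$, $b_l$, and such that $a(t)$, $c(t)$, $a^*(t)$, $b^*(t)$ have degrees $2$, $3$, $3$, $2$.

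Let $a'$ span $\ker a_0^*\cap\ker a^*$, so that $(a_0,a,a')$ is a basis of $A$. Put
$$w_l=\frac{a_l^*(a_0)}{a_l^*(a')},\qquad\xi_l=-\frac{a_l^*(a)}{a_l^*(a_0)},\qquad\xi'_l=-\frac{b^*(b_l)}{b_0^*(b_l)}.$$
These nine numbers are general. Let $\nu\in k^3$ be a nonzero vector orthogonal to $\xi$ and $\xi'$. The numerator of $\sum_l\nu_l/(t-w_l)$ is a general quadratic polynomial. Let $t_1,t_2$ be its roots, which are distinct and differ from $0$ and from the $w_l$, and put $\pi(t)=(t-t_1)(t-t_2)$. The two vectors $\big(1/(w_l-t_i)\big)_l$ are independent and orthogonal to $\nu$, so they span the same plane as $\xi$ and $\xi'$. This gives polynomials $\ell,\ell'$ of degree at most $1$ with
$$\ell(w_l)=\xi_l\,\pi(w_l),\qquad\ell'(w_l)=\xi'_l\,\pi(w_l).$$
They do not vanish at $t_1$ or $t_2$, because $\xi$ and $\xi'$ are general in that plane. Define
$$a(t)=\ell(t)a_0+\pi(t)a,\qquad a^*(t)=\big(t\pi(t),\,-t\ell(t),\,\pi(t)\big),\qquad b^*(t)=\ell'(t)b_0^*+\pi(t)b^*,$$
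where $a^*(t)$ is given by its values on $(a_0,a,a')$.

These maps have degrees $2$, $3$, $2$, they take the required values at $t_1$, $t_2$ and $\infty$, and $a^*(t)$ kills $a(t)$. The form $a^*(w_l)$ is proportional to $(w_l,-w_l\xi_l,1)$, that is to $a_l^*$. The form $b^*(w_l)$ kills $b_l$. So we can choose $b(t)\in\ker b^*(t)$ with the values $b_0$ at $t_1$ and $t_2$, $b_l$ at $w_l$ and $b$ at $\infty$.

Finally choose the coordinate on $\PP(C)$ so that $c_0=\infty$ and $c=0$, and pick one more point $t_3$. Since Cauchy matrices are invertible, there is a function $c(t)=\sum_{i=1}^3\rho_i/(t-t_i)$ with $c(w_l)=c_l$. The $\rho_i$ are nonzero because the $c_l$ are general. This map has degree $3$ and takes the required values.
\end{proo}

\section{Proof of the main result}
\label{sect-proof}

Let $P$ be the minimal parabolic subgroup attached to $\a_5$ and let $V=G/P$, so that $\dim V=35$. The weight of $\omega_V^{-1}$ is
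\begin{align*}
2\rho-\a_5&=2\varpi_1+2\varpi_2+2\varpi_3+3\varpi_4+3\varpi_6\\
&=16\a_1+22\a_2+30\a_3+42\a_4+29\a_5+16\a_6 .
\end{align*}
Recall also that $\theta=\a_1+2\a_2+2\a_3+3\a_4+2\a_5+\a_6$. We order the root subgroups with $U_{\a_5}$ last. The $x_\a$ with $\a\neq\a_5$ are then coordinates on the big cell of $V$. In the next statement $m$ is any positive integer.

\begin{prop}~
\label{prop-bound}

Let $s$ be a $T$-invariant section of $\omega_V^{-m}$ whose degree in $x_\theta$ is at least $m$. Then the multiplicity $M$ of $s$ at $o$ is at most $(35-\frac18)m$.
\end{prop}

\begin{proo}
The section $s$ is given by a homogeneous polynomial $\varphi\in k[U]$ of weight $m(2\rho-\a_5)$ and order $M$, with
$$(d_1,\dots,d_6)(\varphi)\leq(2m,2m,2m,3m,0,3m).$$
Let $r\geq m$ be its degree in $x_\theta$. Since $U_\theta$ is central, Lemma \ref{lemm-top} applies to the coefficient $\varphi'$ of $x_\theta^r$. Write $\varphi'=f^nh$ with $h$ not divisible by $f$. Then $h$ is homogeneous and $U_\theta$-invariant, and Lemmas \ref{lemm-top} and \ref{lemm-f} give
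$$\ord h\geq M-r-6n,\qquad\gamma_2(h)=22m-2r-4n,\qquad\gamma_4(h)=42m-3r-9n,$$
$$(d_1,\dots,d_6)(h)\leq(2m,\,2m-n,\,2m-n,\,3m,\,0,\,3m).$$
Proposition \ref{prop-first} applied to $h$ yields $2M-22m-8n\leq47m-7n$, that is
$$n\geq2M-69m.$$
Proposition \ref{prop-second} applied to $h$ yields $2M-42m+r-3n\leq31m-6n$. As $r\geq m$, we get
$$3n\leq72m-2M.$$
Together these inequalities give $8M\leq279m$.
\end{proo}

{\flushleft\it Proof of Theorem \ref{theo-main}.}
Take $m=p-1$. The form $\tau$ and the multiplicity at $o$ are $T$-invariant. So the component of weight zero of a splitting section of $V$ is again a splitting section, with at least the same multiplicity. It contains the monomial $\prod_{\a\neq\a_5}x_\a^m$, hence has degree at least $m$ in $x_\theta$. Proposition \ref{prop-bound} gives $\delta(V)\geq m/8$.

The diagram automorphism gives the same bound for the parabolic subgroup attached to $\a_3$. By Proposition \ref{prop-red}(ii) it holds for the complete flag variety of type $E_6$. This variety is of the form $Q/B$ in types $E_7$ and $E_8$, so the bound holds for their complete flag varieties too. We conclude by Proposition \ref{prop-red}(i).
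\hfill$\square$\vspace{2mm}

\begin{rema}
By Proposition \ref{prop-red}, the conjecture fails for every $G/P$ having a fibre $Q/P$ isomorphic to one of the varieties in Theorem \ref{theo-main}. The proof also shows that these varieties have no splitting of maximal multiplicity even at a single point. This last property is the one which Hague \cite{H1} translates, for $G/B$, in terms of PBW-graded Weyl modules.
\end{rema}

\section{The group $G_2$}

In this section we prove Theorem \ref{theo-g2}. We may assume that $V=G/B$, and we put $m=p-1$, which is even. We write down a section which splits one fibre of $X\to V$. Then we pass to $X$ with the Steinberg module, as Thomsen does in \cite{T}.

Let $\a$ and $\beta$ be the short and the long simple root, and let $x_{ij}$ be the coordinate on the big cell attached to $i\a+j\beta$. The representation of dimension $7$ has an invariant nondegenerate symmetric form $\scal{\ ,\ }$ and a basis $e_1,\dots,e_7$ of weights
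$$2\a+\beta,\quad\a+\beta,\quad\a,\quad0,\quad-\a,\quad-\a-\beta,\quad-2\a-\beta.$$
For $(gB,g'B)\in X$ put $v_i=ge_i$ and $v_i'=g'e_i$. The planes $\scal{v_1,v_2}$ and $\scal{v_1',v_2'}$ are isotropic. For a bilinear form $\zeta$ set
$$t_\zeta=\scal{v_1,v_1'}\zeta(v_2,v_2')-\scal{v_1,v_2'}\zeta(v_2,v_1')-\scal{v_2,v_1'}\zeta(v_1,v_2')+\scal{v_2,v_2'}\zeta(v_1,v_1').$$
Let $\xi=e_1^*\wedge e_2^*$ and $\eta=e_1^*\otimes e_1^*$, and consider
$$s_1=\scal{v_1,v_1'},\qquad s_2=\xi(v_1,v_1'),\qquad s_3=t_\xi,\qquad s_4=t_\eta.$$
The first two are sections of the line bundle of weight $(\varpi_1,\varpi_1)$ on $X$, and the last two of the one of weight $(\varpi_2,\varpi_2)$. All four vanish on $\Delta$. Since $s_1$ and $s_4$ are invariant under the exchange of the factors and $p$ is odd, they vanish there to order at least $2$. So $s_1s_2s_3s_4$ is a section of $\omega_X^{-1}$ of multiplicity at least $6=\dim V$ along $\Delta$.

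\begin{lemm}~
\label{lemm-g2}

The restriction of $(s_1s_2s_3s_4)^m$ to $\{o\}\times V$ is a splitting section.
\end{lemm}

\begin{proo}
Take $v_i=e_i$ and $v_i'=ue_i=e_i+w_i$, with $u$ in the big cell. The isotropy of $\scal{v_1',v_2'}$ gives
$$s_1=-\tfrac12\scal{w_1,w_1},\qquad s_4=\scal{e_2,w_2}=-\tfrac12\scal{w_2,w_2},\qquad s_2=e_2^*(w_1),$$
and $s_3=-2\scal{e_2,w_1}$ modulo terms of order $2$. A root operator which goes from one nonzero weight space to another is nonzero. Hence, up to nonzero scalars, the terms of lowest degree of $s_1,\dots,s_4$ are
$$x_{11}x_{31}+c_1x_{10}x_{32}+c_2x_{21}^2,\qquad x_{10},\qquad x_{32},\qquad x_{01}x_{21}+c_3x_{11}^2$$
for some constants $c_i$. In their product, the only term of maximal degree in the pair of variables $(x_{01},x_{31})$ is the product of all six coordinates. So its $m$-th power occurs in $(s_1s_2s_3s_4)^m$ with a nonzero coefficient.
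\end{proo}

{\flushleft\it Proof of Theorem \ref{theo-g2}.}
The sections $\sigma_1=s_2^ms_4^{m/2}$ and $\sigma_2=s_3^ms_4^{m/2}$ are eigenvectors of weight $-m\rho$ for the Borel subgroup opposite to $B$. Each of them generates a nonzero quotient of the Weyl module of highest weight $m\rho$. This Weyl module is the Steinberg module $\St$, which is simple (see \cite[II.2.13 and II.3.18]{J}). Multiplying the two copies of $\St$ with each other and with the invariant section $s_1^m$, we get a $G$-equivariant map
$$\Phi:\St\otimes\St\to H^0(X,\mathcal{I}_\Delta^{6m}\otimes\omega_X^{-m}).$$
By Lemma \ref{lemm-g2}, the map $(\mathrm{id}\otimes\tau)\circ\Phi:\St\otimes\St\to H^0(V,\omega_V^{-m})$ is nonzero. By Frobenius reciprocity it is a multiple of the multiplication map, which is surjective \cite[Theorem 3.1.2]{BK}. Since $V$ is Frobenius split, $\tau$ is nonzero on $H^0(V,\omega_V^{-m})$. Therefore $(\tau\otimes\tau)\circ\Phi\neq0$, and the image of $\Phi$ contains a splitting of $X$ of multiplicity $m\dim V$ along $\Delta$.
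\hfill$\square$

\end{document}
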